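\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Nil $\K$-groups and infinite products]{Nil $\K$-groups of finite groups and infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
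Chinburg, Pappas and Taylor proved that the Nil groups $\NK_n(\Z[G])$ of a finite
group $G$ have finite exponent. We give a short proof which covers their general
coefficient rings and the twisted case at the same time. It yields an annihilator,
not made explicit, that depends only on $n$ and $|G|$. The method is to apply torsion
theorems of Weibel to infinite products of matrix rings. No trace methods,
pro-excision or induction theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Nil groups of a finite group $G$ measure how the $\K$-theory of $\Z[G]$ changes
when a polynomial variable is adjoined. They have been known to be torsion for more
than forty years, but only recently have they been shown to have finite exponent. In
this paper we deduce the second fact from the techniques that gave the first, together
with one general property of $\K$-theory: it commutes with infinite products of
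additive categories.

\subsection{}
Let $S$ be a ring with an automorphism $\alpha$, and let $S_\alpha[t]$ be the skew
polynomial ring, in which $ts=\alpha(s)t$. For $n\in\Z$ put
\[
\NK_n(S,\alpha)=\ker\bigl(\K_n(S_\alpha[t])\xrightarrow{t\mapsto 0}\K_n(S)\bigr),
\qquad \NK_n(S)=\NK_n(S,\mathrm{id}).
\]
When $S=\Z[G]$ and $\alpha$ comes from an automorphism of $G$, these groups are summands
of the $\K$-groups of $\Z[G\rtimes_\alpha\Z]$. They vanish for $n<0$ by Farrell--Jones
\cite{FJ}. Each of their elements is killed by a power of $|G|$, by Weibel \cite{W81}
and Kuku--Tang \cite{KT}. Finiteness of the exponent was established for $n=0$ by
Connolly--Prassidis \cite{CP}, and for all $n$ by Chinburg--Pappas--Taylor \cite{CPT}.

\subsection{}
Given an integer $q\geq1$, call a commutative ring $R$ \emph{$q$-admissible} if it is
Noetherian, regular and flat over $\Z$, and $R/p$ is regular for each prime $p\mid q$.
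For instance, $\Z$ is $q$-admissible for every $q$. We prove:

\begin{theorem}\label{thm:main}
For all integers $n$ and $q\geq1$ there is an integer $c=c(n,q)\geq0$ such that
\[
q^c\cdot\NK_n(R[G],\alpha)=0
\]
for every group $G$ of order $q$, every automorphism $\alpha$ of $G$, and every
$q$-admissible ring $R$.
\end{theorem}

The case $\alpha=\mathrm{id}$ contains the main theorem of \cite{CPT}, namely Theorem
1.3.3 there and its special case 1.3.1. The general case contains
\cite[Thm.~1.4.1]{CPT}, in which no uniformity in $R$ is asserted. The structure
theorems \cite[Thms.~1.3.2, 1.4.2]{CPT} are derived there from finiteness of the
exponent by means of \cite[Thm.~C]{LPW}, and we do not repeat that derivation. Our
argument gives no numerical value for $c$. In particular, it does not reprove the
supplementary explicit estimates of \cite[\S2.2]{CPT}.

\subsection{}
Here is the idea. A sequence of abelian groups is killed by a single power of $q$
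exactly when every element of its \emph{product} is killed by some power of $q$. By a
theorem of Carlsson, every element of $\prod_i\K_n(S_i)$ comes from $\K_n$ of one ring
of the form
\[
\textstyle\prod_i\Mat_{r_i}(S_i),
\]
and the same holds for relative groups. So a torsion theorem whose hypotheses are
inherited by such products automatically holds with a uniform exponent
(Lemma \ref{lem:uniform}).

The property of being a polynomial ring is not inherited by products, so this principle
does not apply directly to Nil groups. However, comparison of $\Z[G]$ with a hereditary
order bounds $\NK_n(R[G],\alpha)$ in terms of three relative $\K$-groups. Two belong to
nilpotent ideals and one to a Milnor square. These groups are torsion for reasons that
make no reference to the variable $t$, and that do survive products.

\subsection{}
We compare this with the earlier proofs. The uniform theorem is obtained in
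\cite[\S\S3--6]{CPT} from induction theory, pro-excision, the calculations of
Hesselholt--Madsen and the Beilinson fiber square. A shorter argument, stated for one
ring $R$ at a time, is given in Morrow's appendix to \cite{CPT} and is extended to the
twisted case in \cite[\S7]{CPT}. It combines pro-excision with the bounded exponent
theorem of Geisser--Hesselholt \cite[Thm.~A]{GH}, which rests on topological cyclic
homology. One could shorten it further by quoting Land--Tamme
\cite[Thms.~C and D]{LT}, who also note the application of their theorem to $\Z[G]$
inside a maximal order. They bound relative and birelative groups without traces, by
attaching a new ring spectrum to a Milnor square through stable $\infty$-categories and
then applying Serre class theory to it.

Our reduction to relative groups follows the outline of \cite[\S7 and Appendix]{CPT},
and the square of orders that it uses goes back to \cite{FJ}. The simplification lies
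in what comes after. The bounds we need, Theorem \ref{thm:relative}, are uniform
versions of cases of the theorems of \cite{GH} and \cite{LT}, and we obtain them from
the classical torsion statements in a few paragraphs. None of the $\K$-theoretic results
we quote concerns exponents. Passing to a product in order to make a bound uniform is
an old device in algebra and logic, but we have not seen it used for this problem.

\subsection{}
In \S\ref{s:prelim} we fix notation and state all the results that we quote. In
\S\ref{s:reduction} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:relative}.
The latter is proved in \S\ref{s:products}.

\section{Preliminaries}\label{s:prelim}

\subsection{Definitions}
Rings are associative and unital, ideals are two-sided, modules are left modules, and
$\otimes$ means $\otimes_\Z$. A ring is \emph{regular} if it is left Noetherian and each
finitely generated module has finite projective dimension. For commutative Noetherian
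rings this is the usual notion. The zero ring is allowed, and is regular. An abelian
group is \emph{$q$-primary} if each of its elements is killed by a power of $q$.

We write $\K$ for the nonconnective $\K$-theory spectrum of a ring or of a small additive
category. It commutes with filtered colimits. It sends a fully faithful additive functor
to an equivalence if every object of the target is a direct summand of an object in the
image. See \cite{Sch} for both properties.

Let $E$ be a functor from rings to spectra. For a commutative square $Q$ of rings, let
$E(Q)$ be the total homotopy fiber of the resulting square of spectra, and put
$E_n(Q)=\pi_nE(Q)$. We use two kinds of squares:
\begin{equation}\label{eq:squares}
\begin{CD}
S @>>> 0\\
@VVV @VVV\\
S/N @>>> 0
\end{CD}
\qquad\qquad\qquad
\begin{CD}
A @>>> B\\
@VVV @VVV\\
A/I @>>> B/I.
\end{CD}
\end{equation}
On the left, $N$ is an ideal of $S$, and the total fiber is the relative spectrum
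$E(S,N)$. On the right, $A$ is a subring of $B$ containing the ideal $I$ of $B$, and the
total fiber is the birelative spectrum $E(A,B,I)$.

Finally, $\NK(S,\alpha)$ denotes the fiber of $\K(S_\alpha[t])\to\K(S)$. Because this
map has a natural section, there is a splitting
\begin{equation}\label{eq:split}
\K(S_\alpha[t])\simeq\K(S)\oplus\NK(S,\alpha),
\end{equation}
natural in the pair $(S,\alpha)$.

\subsection{Quoted results}
The first two results are also used in \cite[\S7]{CPT}.

\begin{theorem}[{\cite[Thm.~25]{FH}, \cite[\S6, Thm.~7]{Qu}}]\label{thm:homotopy}
If $S$ is regular, then so is $S_\alpha[t]$, and $\NK_n(S,\alpha)=0$ for all $n\in\Z$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{FJ}}]\label{thm:order}
Let $G$ be a group of order $q$ with an automorphism $\alpha$. There is an
$\alpha$-stable hereditary $\Z$-order $\M\subset\Q[G]$ with
$q\M\subset\Z[G]\subset\M$.
\end{theorem}

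For $\alpha=\mathrm{id}$, any maximal order containing $\Z[G]$ will do.

The next result comes from the action of the big Witt vectors on Nil groups, studied by
Stienstra and Weibel, and from Vorst's localization argument.

\begin{theorem}[{\cite[\S5 and Cor.~6.4]{W81}}]\label{thm:NK}
Let $S$ be a ring, $q\geq1$ and $n\in\Z$. If $qS=0$, then $\NK_n(S)[1/q]=0$. If $S$ is
torsion-free, then $S\to S[1/q]$ induces an isomorphism
$\NK_n(S)[1/q]\cong\NK_n(S[1/q])$.
\end{theorem}

(Low degrees follow from high degrees, since $\NK_{n-1}(S)$ is a natural summand of
$\NK_n(S[x,x^{-1}])$.)

Homotopy $\K$-theory $\KH(S)$ is the realization of the simplicial spectrum
$j\mapsto\K(S[\Delta^j])$, where
$S[\Delta^j]=S[x_0,\dots,x_j]/(x_0+\dots+x_j-1)$.

\begin{theorem}[{\cite[\S2]{W89}, \cite[\S IV.12]{Kbook}}]\label{thm:KH}
In the notation of \eqref{eq:squares}, $\KH(A,B,I)$ is contractible, and $\KH(S,N)$ is
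contractible if $N$ is nilpotent.
\end{theorem}

The last result is due to Carlsson \cite{Ca}. Kasprowski--Winges gave an elementary proof,
and we use their formulation.

\begin{theorem}[{\cite[Thm.~1.2]{KW}}]\label{thm:Carlsson}
For any family of small additive categories $\mathcal A_i$, the natural map
$\K(\prod_i\mathcal A_i)\to\prod_i\K(\mathcal A_i)$ is a weak equivalence.
\end{theorem}

\section{Reduction to relative $\K$-groups}\label{s:reduction}

In this section $G$ has order $q$, $\alpha$ is an automorphism of $G$, $R$ is
$q$-admissible, and $\M$ is as in Theorem \ref{thm:order}. We put
\[
A=R[G],\qquad B=\M\otimes R,\qquad I=qB.
\]
As $R$ is flat over $\Z$, the ring $B$ is torsion-free and $I\subset A\subset B$. The
automorphism $\alpha$ acts $R$-linearly on $B$ and preserves $A$ and $I$.

\subsection{Regular rings}
Part (ii) of the following lemma is \cite[Prop.~7.1.3]{CPT}. We give a different proof,
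based on Maschke's averaging.

\begin{lemma}\label{lem:regular}
\textup{(i)} If $F$ is a finite semisimple ring with $qF=0$, then $F\otimes R$ is regular.

\textup{(ii)} The ring $B$ is regular.
\end{lemma}

\begin{proof}
(i) By Wedderburn's theorems, $F\otimes R$ is a finite product of matrix rings over rings
$\F_{p^f}\otimes_{\F_p}R/p$ with $p\mid q$. Each of the latter is finite \'etale over the
regular ring $R/p$, and hence is regular.

(ii) Since $B$ is finite and free over $R$, it is Noetherian. Let $X$ be a finitely
generated $B$-module. We must show that $X$ has finite projective dimension.

Suppose first that $qX=0$. Let $J\subset\M$ be the preimage of the radical of $\M/q\M$.
As $\M$ is hereditary, $J$ is a projective $\M$-module. Therefore
$\bar B=(\M/J)\otimes R$ has projective dimension at most $1$ over $B$. The ring $\bar B$
is regular by (i), so every finitely generated $\bar B$-module has finite projective
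dimension over $B$. The submodules $J^iX$ form a finite filtration of $X$ whose quotients
are such modules. This settles the case $qX=0$.

In general, since $R$ is regular, we may replace $X$ by a syzygy and assume that it is
projective over $R$. Then $P=B\otimes_RX$ is a projective $B$-module, and $X$ and $P$ are
torsion-free. The map
\[
\sigma\colon X\to P,\qquad \sigma(x)=\sum_{g\in G}g\otimes g^{-1}x,
\]
is $A$-linear. It is even $B$-linear, because $qB\subset A$ and $P$ is torsion-free. Its
composite with the action map $P\to X$ is multiplication by $q$. Hence $q$ kills
$\Ext^i_B(X,-)$ for $i\geq1$. The exact sequence
$0\to X\xrightarrow{q}X\to X/qX\to0$ now embeds $\Ext^i_B(X,-)$ in
$\Ext^{i+1}_B(X/qX,-)$, which vanishes for large $i$ by the first case.
\end{proof}

\subsection{The reduction}
The following statement, which involves neither groups nor polynomial rings, is proved
in \S\ref{s:products}.

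\begin{theorem}\label{thm:relative}
Let $n\in\Z$ and $q,m\geq1$. There are integers $a(n,q,m)\geq0$ and $b(n,q)\geq0$ with
the following properties.
\begin{enumerate}
\item[(a)] If $S$ is any ring with $qS=0$ and $N$ is an ideal with $N^m=0$, then
$q^{a(n,q,m)}$ kills $\K_n(S,N)$.
\item[(b)] If $B'$ is any torsion-free ring and $A'$ is a subring containing $qB'$, then
$q^{b(n,q)}$ kills $\K_n(A',B',qB')$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:relative}]
Put $m=q^q$. We first bound the Nil groups of $A/I$ and $B/I$. Each of these rings has
the form $S=F\otimes R$, where $F$ is $\Z[G]/q\M$ or $\M/q\M$. In both cases $qF=0$ and
$|F|\leq m$. So the radical $\mathfrak r$ of $F$, which is $\alpha$-stable, satisfies
$\mathfrak r^m=0$. Let $N=\mathfrak r\otimes R$. The ring
$S/N=(F/\mathfrak r)\otimes R$ is regular by Lemma \ref{lem:regular}(i), so
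$\NK(S/N,\alpha)$ is contractible by Theorem \ref{thm:homotopy}. It follows from
\eqref{eq:split} that $\NK_j(S,\alpha)$ is a direct summand of
$\K_j(S_\alpha[t],N_\alpha[t])$. Since $(N_\alpha[t])^m=0$, Theorem
\ref{thm:relative}(a) gives
\begin{equation}\label{eq:quotients}
q^{a(j,q,m)}\cdot\NK_j(A/I,\alpha)=0,\qquad
q^{a(j,q,m)}\cdot\NK_j(B/I,\alpha)=0\qquad(j\in\Z).
\end{equation}

Now apply $\NK(-,\alpha)$ to the right-hand square in \eqref{eq:squares}. Let $T$ be the
total fiber, and let $Y$ be the fiber of the bottom row. By \eqref{eq:split}, $\pi_nT$ is
a direct summand of $\K_n(A_\alpha[t],B_\alpha[t],qB_\alpha[t])$. By Theorem
\ref{thm:relative}(b), it is killed by $q^{b(n,q)}$. The spectrum $\NK(B,\alpha)$ is
contractible by Lemma \ref{lem:regular}(ii) and Theorem \ref{thm:homotopy}, so the fiber
of the top row is $\NK(A,\alpha)$. We obtain exact sequences
\[
\pi_nT\to\NK_n(A,\alpha)\to\pi_nY,\qquad
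\NK_{n+1}(B/I,\alpha)\to\pi_nY\to\NK_n(A/I,\alpha).
\]
Together with \eqref{eq:quotients}, they show that $q^c$ kills $\NK_n(R[G],\alpha)$ for
\[
c=b(n,q)+a(n,q,q^q)+a(n+1,q,q^q).
\]
This integer depends only on $n$ and $q$.
\end{proof}

\begin{remark}
If a prime $p$ is a unit in $R$, then $\NK_n(R[G])$ has no $p$-torsion, by Theorem
\ref{thm:NK}. So for $\alpha=\mathrm{id}$ such primes may be omitted from the annihilator.
\end{remark}

\section{Torsion and infinite products}\label{s:products}

\subsection{Torsion}
The qualitative form of Theorem \ref{thm:relative} is classical; see Weibel \cite{W81}
and Charney \cite{Ch}. We recall how it follows from Theorems \ref{thm:NK} and
\ref{thm:KH}.

\begin{proposition}\label{prop:torsion}
The groups $\K_n(S,N)$ and $\K_n(A',B',qB')$ in Theorem \ref{thm:relative} are
$q$-primary.
\end{proposition}

\begin{proof}
For a ring $U$, let $C(U)$ be the cofiber of $\K(U)\to\KH(U)$. It is the realization of
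the simplicial spectrum whose $j$-th term is the cofiber of $\K(U)\to\K(U[\Delta^j])$.
As $U[\Delta^j]\cong U[x_1,\dots,x_j]$, the homotopy groups of this term are
\[
\bigoplus_{l=0}^{j-1}\NK_*(U[x_1,\dots,x_l]),
\]
naturally in $U$. Inverting $q$ commutes with realization, so Theorem \ref{thm:NK} has
two consequences:
\begin{itemize}
\item $C(U)[1/q]$ is contractible if $qU=0$. This applies to $S$, $S/N$, $A'/qB'$ and
$B'/qB'$.
\item $C(A')[1/q]\to C(B')[1/q]$ is an equivalence, because $A'$ and $B'$ are
torsion-free and $A'[1/q]=B'[1/q]$.
\end{itemize}
Thus $C(Q)[1/q]$ is contractible for each of the two squares $Q$ in question. So is
$\KH(Q)$, by Theorem \ref{thm:KH}. The cofiber sequence $\K(Q)\to\KH(Q)\to C(Q)$ gives
$\K_n(Q)[1/q]=0$.
\end{proof}

\subsection{From torsion to a uniform exponent}
Matrix rings and products of commutative squares are formed corner by corner.

\begin{lemma}\label{lem:uniform}
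Fix $n\in\Z$ and $q\geq1$. Let $\cD$ be a class of commutative squares of rings such that
\begin{enumerate}
\item[(i)] $\prod_i\Mat_{r_i}(Q_i)$ lies in $\cD$ for all sequences $Q_1,Q_2,\dots$ in
$\cD$ and all positive integers $r_1,r_2,\dots$;
\item[(ii)] $\K_n(Q)$ is $q$-primary for every $Q$ in $\cD$.
\end{enumerate}
Then a single power of $q$ kills $\K_n(Q)$ for every $Q$ in $\cD$.
\end{lemma}

\begin{proof}
For a ring $S$, let $\cF(S)$ be the additive category whose objects are the integers
$s\geq0$ and whose morphisms are matrices over $S$. It is functorial in $S$, and
$\K(\cF(S))=\K(S)$.

Let $S_\bullet=(S_1,S_2,\dots)$ be a sequence of rings and $r=(r_1,r_2,\dots)$ a sequence
of positive integers. Let $\cF_r(S_\bullet)$ be the full additive subcategory of
$\prod_i\cF(S_i)$ on the objects $(s_i)$ for which $s_i/r_i$ is bounded. The endomorphism
ring of the object $r$ is $\prod_i\Mat_{r_i}(S_i)$, so $k\mapsto kr$ defines a fully
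faithful additive functor
\[
\textstyle\cF\bigl(\prod_i\Mat_{r_i}(S_i)\bigr)\to\cF_r(S_\bullet).
\]
Every object of the target is a direct summand of some $kr$. Hence
\begin{equation}\label{eq:stage}
\textstyle\K\bigl(\prod_i\Mat_{r_i}(S_i)\bigr)\xrightarrow{\ \sim\ }\K(\cF_r(S_\bullet)).
\end{equation}
Order the sequences $r$ termwise. The categories $\cF_r(S_\bullet)$ then form a directed
system with union $\prod_i\cF(S_i)$. By Theorem \ref{thm:Carlsson},
\begin{equation}\label{eq:colimit}
\hocolim_r\K(\cF_r(S_\bullet))\xrightarrow{\ \sim\ }
\K\Bigl(\prod_i\cF(S_i)\Bigr)\xrightarrow{\ \sim\ }\prod_i\K(S_i).
\end{equation}

The maps in \eqref{eq:stage} and \eqref{eq:colimit} are natural in $S_\bullet$. We may
therefore apply them to the four corners of a sequence $Q_1,Q_2,\dots$ in $\cD$ and pass
to total fibers, which commute with products and with filtered homotopy colimits. This
exhibits $\prod_i\K_n(Q_i)$ as a filtered colimit of groups isomorphic to
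$\K_n\bigl(\prod_i\Mat_{r_i}(Q_i)\bigr)$. These groups are $q$-primary by (i) and (ii).
Hence $\prod_i\K_n(Q_i)$ is $q$-primary.

If the lemma were false, then for each $i\geq1$ we could choose $Q_i$ in $\cD$ and
$x_i\in\K_n(Q_i)$ with $q^ix_i\neq0$. No power of $q$ would kill the element $(x_i)$ of
$\prod_i\K_n(Q_i)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relative}}
Let $\cD$ be the class of squares isomorphic to those in (a), with $q$ and $m$ fixed, or
the class of squares isomorphic to those in (b), with $q$ fixed. Proposition
\ref{prop:torsion} gives condition (ii) of Lemma \ref{lem:uniform}. It remains to check
condition (i). Note that forming matrix rings and products commutes with passing to
quotients.

For (a), suppose that $qS_i=0$ and $N_i^m=0$ for all $i$. Then $q$ kills
$\prod_i\Mat_{r_i}(S_i)$, and any product of $m$ elements of the ideal
$\prod_i\Mat_{r_i}(N_i)$ is zero.

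For (b), suppose that $B'_i$ is torsion-free and $qB'_i\subset A'_i\subset B'_i$ for all
$i$. Then $B'=\prod_i\Mat_{r_i}(B'_i)$ is torsion-free, and
$qB'=\prod_i\Mat_{r_i}(qB'_i)$ lies in the subring $\prod_i\Mat_{r_i}(A'_i)$.

So Lemma \ref{lem:uniform} applies in both cases. This proves Theorem
\ref{thm:relative}, and with it Theorem \ref{thm:main}. \qed

\end{document}
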